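\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\rr}{\tilde r}
\newcommand{\Oh}{\mathcal O}

\title{Online Ramsey numbers: Two long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online Ramsey game, Builder draws edges one at a time and Painter immediately colors each of them red or blue. The online Ramsey number $\rr(H,H)$ is the number of rounds Builder needs to force a monochromatic copy of $H$. We prove that $\rr(C_n,C_n)\le 4n+\Oh(\log n)$ for even $n$, and that $\rr(C_n,C_n)\le 6n+\Oh(\sqrt n)$ for odd $n$. The previous bounds were $71n/2+\Oh(1)$ and $72n-3$, respectively. For even cycles, our leading constant equals the one obtained for paths by Grytczuk, Kierstead and Pra{\l}at.
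\end{abstract}

\section{Introduction}

For graphs $H_1$ and $H_2$, the Ramsey number $r(H_1,H_2)$ is the least $N$ for which every red-blue coloring of $K_N$ contains a red $H_1$ or a blue $H_2$. Erd\H os, Faudree, Rousseau and Schelp~\cite{EFRS} proposed to allow an arbitrary graph in place of $K_N$ and to count its edges. The resulting minimum is the size-Ramsey number $\hat r(H_1,H_2)$.

This paper concerns an adaptive version of that parameter, due to Beck~\cite{Beck} and to Kurek and Ruci\'nski~\cite{KR}. Builder and Painter play on an infinite set of vertices. A round consists of Builder drawing a new edge and Painter coloring it red or blue. Builder wins once a red $H_1$ or a blue $H_2$ is present. The online Ramsey number $\rr(H_1,H_2)$ is the least number of rounds in which he can guarantee a win.

Clearly $\rr(H_1,H_2)\le\hat r(H_1,H_2)$, and adaptivity can save a lot. Conlon~\cite{Conlon} showed that the saving is exponential for infinitely many cliques. For the path on $n$ vertices, Grytczuk, Kierstead and Pra{\l}at~\cite{GKP} gave a short strategy showing that $\rr(P_n,P_n)\le4n-7$.

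Our subject is the diagonal problem for cycles. The ordinary Ramsey numbers of cycles are known from the work of Bondy and Erd\H os~\cite{BE}, Rosta~\cite{Rosta}, and Faudree and Schelp~\cite{FS}. For $n\ge5$, the number $r(C_n,C_n)$ equals $3n/2-1$ if $n$ is even and $2n-1$ if $n$ is odd. Haxell, Kohayakawa and {\L}uczak~\cite{HKL} proved that $\hat r(C_n,C_n)$ is linear in $n$.

In the online game, good constants are available when the red target is small. Adamski, Bednarska-Bzd\k{e}ga and Bla\v{z}ej~\cite{ABB} proved that $\rr(C_k,C_n)\le2n+20k$ for even $k$ and $n\ge3k$, and that $\rr(C_k,C_n)\le3n+\log_2n+50k$ for odd $k$ and $n\ge8k$. Beilis and Curbelo~\cite{BC} showed that, against a fixed path or star, long paths and long cycles are asymptotically equally hard to force. In these arguments the blue cycle is closed and shortened under the threat of a red copy of the small target. On the diagonal, each such threat would take about $n$ rounds. The best published bounds in this case are those of Bla\v{z}ej, Dvo\v{r}\'ak and Valla~\cite{BDV}: $\rr(C_n,C_n)\le72n-3$ in general, and $71n/2+\Oh(1)$ for even $n$. We prove the following.

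\begin{theorem}\label{thm:even}
$\rr(C_n,C_n)\le 4n+\Oh(\log n)$ for even $n$.
\end{theorem}

\begin{theorem}\label{thm:odd}
$\rr(C_n,C_n)\le 6n+\Oh(\sqrt n)$ for odd $n$.
\end{theorem}

These theorems do not determine $\rr(C_n,C_n)$ asymptotically, and that problem remains open. They do bring the known bounds within a small factor of each other. A result of Cyman, Dzido, Lapinskas and Lo~\cite{CDLL} gives $\rr(C_n,C_n)\ge2n-1$. For odd $n$, a result of Adamski and Bednarska-Bzd\k{e}ga~\cite{AB} gives $\rr(C_n,C_n)>2.6n-3$. Altogether,
\begin{align*}
2n-1&\le\rr(C_n,C_n)\le4n+\Oh(\log n)&&\text{for even $n$,}\\
2.6n-3&<\rr(C_n,C_n)\le6n+\Oh(\sqrt n)&&\text{for odd $n$.}
\end{align*}
The ratio between these upper and lower bounds is asymptotically $2$ for even $n$ and less than $2.31$ for odd $n$. With the bounds of~\cite{BDV} it was more than $17$ and more than $27$, respectively.

Several ingredients of our strategy have been used before. Forcing a cycle that is slightly too long and then correcting its length is the method of~\cite{ABB}, where binary search is also used. Zigzag paths between the two ends of a blue path appear in~\cite{BC}. Local observations about chords of monochromatic cycles go back to~\cite{BE,Rosta,FS}. What is new is that Builder prepares only one red cycle. He fixes its length and parity in advance, using $\Oh(\log n)$ rounds. If Painter interrupts its construction, then all but $\Oh(1)$ edges of the red zigzag built so far are reused.

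Section~\ref{sec:prelim} contains two elementary strategies. Section~\ref{sec:approx} shows how Builder can exploit a monochromatic $C_{n+1}$. Theorems~\ref{thm:even} and~\ref{thm:odd} are proved in Sections~\ref{sec:even} and~\ref{sec:odd}. The numerical constants hidden in the error terms are not optimized.

\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is sufficiently large and all implied constants are absolute. We write $|P|$ for the number of vertices of a path $P$. The two ends of a one-vertex path coincide. A vertex is \emph{free} if it has not been used in the game so far.

Builder \emph{queries} a pair of vertices by drawing the corresponding edge. If that edge has already been colored, he just reads its color, and no round is spent. We say that $w$ is \emph{red to} $v$ if the edge $wv$ is red, and similarly for blue.

When describing a strategy, we assume that no monochromatic $C_n$ appears before the strategy is completed, since otherwise Builder wins earlier. A pair is \emph{forced red} if adding it to the current blue graph would create a blue $C_n$. By our assumption, such a pair is red whenever it is queried. In particular, suppose that every edge of some cycle of length $n$ is red or forced red, and that $t$ of these edges are not yet drawn. Then Builder wins within $t$ rounds. All our statements remain true when the two colors are exchanged.

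The first lemma is the basic step of the strategy in~\cite{GKP}. We repeat its proof because we need to know how the two lengths change.

\begin{lemma}[\cite{GKP}]\label{lem:paths}
Suppose that there are a red path with $a\ge0$ vertices and a blue path with $b\ge0$ vertices, and that they are vertex disjoint. Within two rounds, Builder can obtain two such paths for which $(a,b)$ has changed by one of $(1,0)$, $(0,1)$, $(2,-1)$, $(-1,2)$.
\end{lemma}

\begin{proof}
If one of the paths is empty, replace it by a free vertex. Otherwise Builder queries $rv$, where $r$ is an end of the red path and $v$ is an end of the blue path. By symmetry, assume that $rv$ is red. He then queries $vw$ for a free vertex $w$. If $vw$ is red, he removes $v$ from the blue path and appends $v$ and $w$ to the red path. If $vw$ is blue, he appends $w$ to the blue path.
\end{proof}

\begin{lemma}[Binary search]\label{lem:search}
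Let $e_0,\dots,e_t$ be pairs of vertices, where $t\ge1$ and $e_0,e_t$ are colored. Suppose that either $t$ is odd and $e_0,e_t$ have the same color, or $t$ is even and they have different colors. Within $\lceil\log_2t\rceil$ rounds, Builder can find $i$ such that $e_i$ and $e_{i+1}$ are colored and have the same color.
\end{lemma}

\begin{proof}
Identify the colors with $0$ and $1$. For a colored pair $e_i$, let $\psi(i)$ be the sum of its color and $i$, modulo $2$. The hypothesis says that $\psi(0)\ne\psi(t)$. Builder queries the middle pair and continues in a half whose two ends have different values of $\psi$. He finishes with $\psi(i)\ne\psi(i+1)$, as required.
\end{proof}

\section{Cycles too long by one}\label{sec:approx}

In this section $N=n+1$, and $C=c_1c_2\dots c_N$ is a blue cycle. Its indices are read modulo $N$. Vertices not on $C$ are called \emph{outer}. By a \emph{chord} we always mean a pair of the form $c_ic_{i+2}$.

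\begin{observation}\label{obs:basic}
The following hold for every $i$.
\begin{enumerate}
\item[(1)] The chord $c_ic_{i+2}$ is forced red.
\item[(2)] No outer vertex is blue to both $c_i$ and $c_{i+3}$.
\item[(3)] If $w,w'$ are distinct outer vertices and $wc_i$, $w'c_{i+4}$ are blue, then $ww'$ is forced red.
\end{enumerate}
\end{observation}

Indeed, in each case the blue edges in question would replace an arc of $C$ by a path with one vertex fewer.

We first show that a red path outside $C$ can be completed to a cycle at essentially no extra cost, provided that $C$ is odd.

\begin{lemma}\label{lem:oddcycle}
Let $n$ be even. Suppose that there is a red path on $m$ outer vertices, where $1\le m\le n-2$. Then Builder wins within $n-m+\Oh(\log n)$ rounds.
\end{lemma}

\begin{proof}
Let $r,r'$ be the ends of the red path. Builder queries $rc_N$ and applies Lemma~\ref{lem:search} to the pairs $e_j=rc_{3j}$ for $0\le j\le N$. This is possible because $e_0=e_N$ and $N$ is odd. He finds $i$ such that $rc_i$ and $rc_{i+3}$ have the same color. By Observation~\ref{obs:basic}(2), both are red.

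Put $d=2(n-m-1)$. Builder queries $r'c_{i+d}$ and $r'c_{i+d+3}$, and at least one of them is red. Hence there is $s\in\{i,i+3\}$ such that both $rc_s$ and $r'c_{s+d}$ are red. Since $N$ is odd, the $n-m$ vertices $c_s,c_{s+2},\dots,c_{s+d}$ are distinct. The chords between them are forced red, and they complete the red path to a cycle of length $n$.
\end{proof}

The next lemma lets Builder lengthen a red path by one vertex.

\begin{lemma}\label{lem:insert}
Given eight consecutive vertices of $C$, Builder can, within eight rounds, make a free vertex red to both ends of a chord spanned by these vertices.
\end{lemma}

\begin{proof}
Let the vertices be $c_1,\dots,c_8$. Builder queries all pairs between them and a free vertex $w$. By Observation~\ref{obs:basic}(2), $w$ is red to $c_t$ for some $t\in\{3,6\}$. If $w$ is red to $c_{t-2}$ or $c_{t+2}$, we are done. Otherwise it is blue to both, and the same observation shows that it is red to $c_{t+1}$ and $c_{t-1}$.
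\end{proof}

Locally, the chords form two strands, one on the even indices and one on the odd indices. The following structure passes from one strand to the other.

\begin{definition}
A \emph{link at $i$} is a red path from $c_i$ to $c_{i+1}$ which has one or two inner vertices, all of them outer.
\end{definition}

We now come to the main lemma of this section. It shows that three suitably placed links remove every parity obstruction. It also shows that each further link in a consecutive run saves two rounds. There is no assumption on the parity of $n$.

\begin{lemma}\label{lem:links}
Let $f,g,j,k$ be integers with
\[
1\le f,\qquad f+2\le g\le40,\qquad 900\le j\le2000,\qquad j\le k.
\]
Suppose that there are links at $f$, at $g$, and at each of $j,j+1,\dots,k$, as well as a red path $R$ on $m\ge1$ outer vertices. Suppose that no outer vertex belongs to two of these paths. If $k>j$, suppose also that every link has exactly one inner vertex. If $m+2k\le n$, then Builder wins within $n-m-2k+\Oh(1)$ rounds.
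\end{lemma}

\begin{proof}
Let $r,r'$ be the ends of $R$, and put $L=n-m$. We first find a path $Q$, made of chords and links, which closes $R$ into a cycle and has slightly fewer than $L$ vertices. It consists of three parts.

\emph{The head.} Builder queries $rc_{j-4}$ and $rc_{j-1}$. At least one of them is red; call it $rc_s$. The head starts at $c_s$ and follows the chords $c_s,c_{s-2},\dots$ until it reaches $c_g$ or $c_{g+1}$. It traverses the link at $g$. Then it follows the other strand upwards until it reaches $c_j$ or $c_{j+1}$. Denote its last vertex by $c_a$. The head contains every chord $c_ic_{i+2}$ with $g\le i\le s-2$. It has $j-g+\alpha$ vertices, where $1\le\alpha\le3$.

\emph{The middle.} The links at $j,\dots,k$ form a red path from $c_j$ to $c_{k+1}$. The middle is its subpath from $c_a$ to $c_e$, where $e\in\{k,k+1\}$ will be chosen below. When $k=j$, this subpath may be trivial or may run backwards. In every case it meets the head only in $c_a$. It adds $2(k-j)+\beta$ vertices, where $-2\le\beta\le3$.

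\emph{The tail.} From $c_e$ we follow chords upwards until we reach $c_{N+f}$ or $c_{N+f+1}$. We traverse the link at $f$. Then we follow the other strand downwards, as long as the index is at least $k+2$. The new indices used here lie in $[k+2,N+f+1]$, while the head and the middle use indices in $[g,k+1]$. Since $f+1<g$, no vertex is repeated.

Every $c_p$ with $k+2\le p\le N$ lies on the ascending part of the tail for one value of $e$, and on the descending part for the other. The path $Q$ will stop at such a vertex $c_p$. In the ascending case, the tail adds $(p-e)/2$ vertices. In the descending case, it adds $(2N+2f+1-e-p)/2+\gamma$ vertices, where $\gamma\in\{2,3\}$. Define
\[
t(p)=\begin{cases}(p-k)/2&\text{in the ascending case,}\\ N-(p+k)/2&\text{in the descending case.}\end{cases}
\]
Adding up the three parts and using $1\le f<g\le40$, we get
\begin{equation}\label{eq:length}
\bigl||Q|-(2k-j+t(p))\bigr|\le42 .
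\end{equation}

It remains to choose the end of $Q$. Let $\tau=L-50-(2k-j)$. Since $2k\le L\le N$ and $50\le j\le k$, we have $0\le\tau\le N-k$. As $p_0$ ranges over the integers in $[k+2,N-3]$, the values $t(p_0)$ in the two cases include all multiples of $1/2$ in
\[
\Bigl[1,\frac{N-k-3}2\Bigr]\cup\Bigl[\frac{N-k+3}2,\,N-k-1\Bigr].
\]
So we can fix one of the two cases and an index $p_0$ with $|t(p_0)-\tau|\le3/2$. Builder queries $r'c_{p_0}$ and $r'c_{p_0+3}$. At least one of them is red; call it $r'c_p$. Choose $e$ so that $c_p$ lies on the part of the tail that we fixed. Then $|t(p)-\tau|\le3$, and \eqref{eq:length} gives
\[
L-95\le|Q|\le L-5 .
\]

Split $c_{41},\dots,c_{840}$ into $100$ groups of eight consecutive vertices. All chords inside these groups belong to $Q$. Builder applies Lemma~\ref{lem:insert} to $L-|Q|$ of the groups, and each time replaces a chord of $Q$ by a red path through a new vertex. Now $Q$ and $R$ form a cycle of length exactly $n$, and all its edges are red or forced red.

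So far Builder has spent $\Oh(1)$ rounds. The $m-1$ edges of $R$ and at least $2(k-j)-2$ edges of the middle are already red. Since $j\le2000$, at most $n-m-2k+\Oh(1)$ edges of the cycle remain to be drawn.
\end{proof}

\section{Long even cycles}\label{sec:even}

In this section $n$ is even. Builder's strategy has three stages.
\begin{enumerate}
\item[I.] He builds a red path and a blue path by Lemma~\ref{lem:paths}. Say that the blue one is the longer.
\item[II.] He chooses a cycle of length $n$ which consists of red edges and a piece of a zigzag between the two ends of the blue path.
\item[III.] He draws the zigzag. If one of its edges is blue, a blue $C_{n+1}$ appears, and he finishes by Lemma~\ref{lem:oddcycle} or Lemma~\ref{lem:links}.
\end{enumerate}
We begin with the last two stages.

\begin{lemma}\label{lem:finish}
Let $m$ be odd, $1\le m\le n-9$, and put $h=(n-m-1)/2$. Suppose that there is a blue path with $n+h+3$ vertices. If $m>1$, suppose also that there is a red path with $m+1$ vertices disjoint from it. Then Builder wins within $n-m+\Oh(\log n)$ rounds.
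\end{lemma}

\begin{proof}
Let $v_1v_2\dots v_{n+h+3}$ be the blue path and let $w_0w_1\dots w_m$ be the red path. For $m=1$, let $w_0,w_1$ be two free vertices; the pair $w_0w_1$ will not be used. Note that $h\ge4$. For $1\le i\le h+4$ put
\[
x_i=v_i,\qquad y_i=v_{i+n-1}.
\]
These vertices are distinct. The \emph{zigzag} is the path
\[
Z=y_1x_1y_2x_2\dots y_{h+4}x_{h+4},
\]
whose edges need not have been drawn yet. The blue subpaths from $x_{i+1}$ to $y_i$, from $x_i$ to $y_i$, and from $x_i$ to $y_{i+1}$ have $n-1$, $n$ and $n+1$ vertices, respectively. This has the following consequences.
\begin{enumerate}
\item[(a)] The pair $x_iy_i$ is forced red.
\item[(b)] If $x_iy_{i+1}$ is blue, it closes a blue $C_{n+1}$.
\item[(c)] No $w_t$ is blue to both $y_i$ and $x_{i+1}$.
\item[(d)] If $w_t$ is blue to both $x_i$ and $y_i$, then these vertices and the blue subpath between them form a blue $C_{n+1}$.
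\end{enumerate}

\subsubsection*{Stage II}

A \emph{plan} is a cycle of length $n$ in which every edge is red or belongs to $Z$. In this stage Builder looks for a plan, using $\Oh(\log n)$ rounds.

Suppose that at some moment of this stage (d) occurs with $t\in\{0,1,m-1,m\}$. Then the red path $w_2\dots w_{m-2}$ is disjoint from the blue $C_{n+1}$; if $m\le3$, we take a free vertex as the red path instead. Builder wins within $n-m+\Oh(\log n)$ further rounds by Lemma~\ref{lem:oddcycle}. We may therefore assume that this does not happen. Let $u_1,u_2,u_3,u_4,\dots$ denote the sequence $x_1,y_1,x_2,y_2,\dots$. Our assumption and (c) give
\begin{equation}\label{eq:star}
\text{none of $w_0,w_1,w_{m-1},w_m$ is blue to both $u_s$ and $u_{s+1}$, for any $s$.}
\end{equation}

Call $\{u_1,\dots,u_8\}$ the \emph{front} and $\{u_{2h+1},\dots,u_{2h+8}\}$ the \emph{back}. Builder queries all pairs between $w_0,w_1,w_{m-1},w_m$ and these sixteen vertices. Let $(r,r')$ be any of
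\[
(w_0,w_{m-1}),\qquad(w_{m-1},w_0),\qquad(w_1,w_m).
\]
Then $r$ and $r'$ are the ends of a red path with $m$ vertices. The subpath of $Z$ from $u_s$ to $u_{s+2h}$ has $2h+1=n-m$ vertices. So if $ru_s$ and $r'u_{s+2h}$ are both red for some $s\le8$, we have a plan.

Assume that this fails for all three choices of $(r,r')$. Then, for each $s\le7$, at most two of the edges
\[
ru_s,\quad ru_{s+1},\quad r'u_{s+2h},\quad r'u_{s+2h+1}
\]
are red. By \eqref{eq:star}, exactly one of the first two and exactly one of the last two are red. Hence the red neighbors of $r$ in the front are either precisely the vertices $x_i$ or precisely the vertices $y_i$. We write $F(r)=x$ or $F(r)=y$ accordingly. In the same way, the red neighbors of $r'$ in the back define $B(r')\in\{x,y\}$. Since $ru_s$ and $r'u_{s+2h}$ are never both red,
\begin{equation}\label{eq:types}
F(r)\ne B(r').
\end{equation}
Thus the lengths that we can reach directly have the wrong parity. In each of the two cases below, Builder corrects the parity with a single vertex.

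\paragraph*{Case 1: $F(w_0)\ne F(w_{m-1})$.}
The edges $w_0x_2$ and $w_{m-1}x_2$ have different colors, and $m-1$ is even. By Lemma~\ref{lem:search}, Builder finds $t\le m-2$ such that $w_tx_2$ and $w_{t+1}x_2$ have the same color. If this color is blue, he queries $w_ty_1$ and $w_{t+1}y_1$, which are red by (c). Inserting $x_2$ or $y_1$ between $w_t$ and $w_{t+1}$ gives a red path from $w_0$ to $w_{m-1}$ with $m+1$ vertices.

If $F(w_0)=x$, take the subpath of $Z$ from $x_3$ to $y_{h+3}$. If $F(w_0)=y$, take the subpath from $y_3$ to $x_{h+2}$. The chosen subpath has $2h$ vertices and avoids $x_2$ and $y_1$. By \eqref{eq:types}, its ends are red to $w_0$ and $w_{m-1}$, respectively. Since $m+1+2h=n$, we have a plan.

\paragraph*{Case 2: $F(w_0)=F(w_{m-1})$.}
By \eqref{eq:types}, we have $B(w_0)\ne F(w_{m-1})=F(w_0)$. Therefore $w_0u_8$ and $w_0u_{2h+1}$ have the same color, and their indices differ by an odd number. By Lemma~\ref{lem:search}, Builder finds two consecutive terms of $u_8,\dots,u_{2h+1}$ that are joined to $w_0$ in the same color. This color is red by \eqref{eq:star}.

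If the two terms are $x_i,y_i$, replace the edge $y_ix_i$ of $Z$ by the path $y_iw_0x_i$. If they are $y_i,x_{i+1}$, replace the subpath $y_ix_iy_{i+1}x_{i+1}$ by $y_iw_0x_{i+1}$. The first operation adds one vertex and the second removes one. Both take place within the subpath of $Z$ from $y_4$ to $x_{h+1}$.

If $F(w_1)=x$, consider the subpaths of $Z$ from $x_2$ to $y_{h+2}$ and from $x_2$ to $y_{h+3}$. If $F(w_1)=y$, consider those from $y_2$ to $x_{h+1}$ and from $y_2$ to $x_{h+2}$. The two subpaths have $2h$ and $2h+2$ vertices, and both contain the place of the operation. By \eqref{eq:types}, their ends are red to $w_1$ and $w_m$, respectively. After the operation one of them has $2h+1$ vertices. Together with $w_1\dots w_m$ it forms a plan.

\subsubsection*{Stage III}

Builder queries the edges of $Z$ in their natural order, starting with $y_1x_1$. There are $2h+7=n-m+6$ of them. If they are all red, then the plan is a red $C_n$.

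Otherwise he stops at the first blue edge. By (a), this edge is $x_{k+1}y_{k+2}$ for some $0\le k\le h+2$, and it appears within $2k+2$ rounds. It closes the blue cycle $v_{k+1}\dots v_{k+n+1}$ of length $n+1$. This cycle avoids $x_1,\dots,x_k$ and the red path $R=w_1\dots w_m$. Number its vertices so that $c_i=y_i$ for $1\le i\le k+1$. Then $y_ix_iy_{i+1}$ is a link at $i$, for every $1\le i\le k$.

Put $k'=\min\{k,h\}$. Then $k'\ge k-2$ and $m+2k'\le n$. If $k'\ge900$, Builder applies Lemma~\ref{lem:links} with $f=1$, $g=3$, $j=900$ and $k'$ in place of $k$. He wins within $n-m-2k+\Oh(1)$ further rounds. If $k'<900$, then the zigzag took only $\Oh(1)$ rounds, and he wins within $n-m+\Oh(\log n)$ further rounds by Lemma~\ref{lem:oddcycle}.

In every case, the two stages last at most $n-m+\Oh(\log n)$ rounds in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
In Stage I, Builder starts with two empty paths. He applies Lemma~\ref{lem:paths} until their numbers of vertices satisfy
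\[
a+b+\max\{a,b\}\ge3n+21 .
\]
This takes at most $2(a+b)$ rounds. By symmetry, assume that $b\ge a$. One application of the lemma increases the left-hand side by at most $3$, so
\[
3n+21\le a+2b\le3n+23 .
\]
In particular, $a\le n+7\le b$.

If $a\le1$, let $m=1$. Otherwise let $m$ be the largest odd integer not exceeding $\min\{a-1,n-9\}$. Put $h=(n-m-1)/2$. If $m=n-9$, then $h=4$ and $b\ge n+7=n+h+3$. If $m<n-9$, then $m\ge a-2$, and so
\[
2b\ge3n+21-a\ge3n+19-m=2(n+h+10).
\]
In both cases Lemma~\ref{lem:finish} applies, and $m\ge a-16$. The whole game therefore lasts at most
\[
2(a+b)+n-m+\Oh(\log n)\le(a+2b)+n+\Oh(\log n)=4n+\Oh(\log n)
\]
rounds.
\end{proof}

\section{Long odd cycles}\label{sec:odd}

In this section $n$ is odd. By Theorem~\ref{thm:even}, Builder can force a monochromatic $C_{n+1}$ within $4n+\Oh(\log n)$ rounds. Hence Theorem~\ref{thm:odd} follows from the next lemma.

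\begin{lemma}\label{lem:odd}
If $n$ is odd and there is a blue $C_{n+1}$, then Builder wins within $2n+\Oh(\sqrt n)$ rounds.
\end{lemma}

We use the notation of Section~\ref{sec:approx}. Now $N$ is even, so the chords form two disjoint cycles of length $(n+1)/2$. Builder will try to attach a red path with $(n-1)/2$ outer vertices to one of these cycles. Every failure will provide him with a link.

\begin{definition}
A \emph{window} is a set $W$ of at least eight consecutive vertices among $c_1,\dots,c_{2000}$. Builder \emph{inspects} an outer vertex by querying all pairs between it and $W$. An inspected vertex is \emph{regular} if the colors of these edges alternate along $W$. Its \emph{class} is then the common parity, $0$ or $1$, of the indices of its red neighbors in $W$.
\end{definition}

A regular vertex remains regular, and keeps its class, when the window is replaced by a smaller one contained in it.

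\begin{observation}\label{obs:window}
Let $W$ be a window.
\begin{enumerate}
\item[(1)] An inspected vertex that is not regular is the inner vertex of a link with both ends in $W$.
\item[(2)] Two regular vertices of different classes that are joined by a red edge are the inner vertices of a link with both ends in $W$.
\item[(3)] A pair of regular vertices of the same class is forced red.
\end{enumerate}
\end{observation}

\begin{proof}
For (1), the vertex is joined in the same color to some $c_i,c_{i+1}\in W$. If this color is red, we are done. Otherwise, one of the pairs $\{c_{i+3},c_{i+4}\}$ and $\{c_{i-3},c_{i-2}\}$ lies in $W$. The vertex is red to both members of that pair, by Observation~\ref{obs:basic}(2).

For (2), take any two consecutive vertices of $W$. One of the regular vertices is red to the first of them, and the other is red to the second.

For (3), choose $c_i,c_{i+4}\in W$ with $i$ of the parity opposite to the class, and apply Observation~\ref{obs:basic}(3).
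\end{proof}

\subsection{Builder's strategy}

We now prove Lemma~\ref{lem:odd}. Builder maintains a window $W$ and two disjoint red paths $R_0,R_1$ on outer vertices. Initially $W=\{c_1,\dots,c_{2000}\}$ and both paths are empty. Whenever $R_\varepsilon$ is nonempty, both its ends are regular vertices of class $\varepsilon$.

\subsubsection*{Stage I}

This stage is divided into \emph{blocks}. In a block, Builder grows two new red paths $Q_0,Q_1$, initially empty, by repeating the following step with a free vertex $w$.
\begin{itemize}
\item If $Q_0$ is nonempty, he queries the pair formed by $w$ and the last vertex of $Q_0$. If it is red, he appends $w$ to $Q_0$.
\item If $w$ has not been appended, he tries the same with $Q_1$.
\item If $w$ has still not been appended, he inspects it. If $w$ is regular of class $\varepsilon$ and $Q_\varepsilon$ is empty, then $w$ becomes the first vertex of $Q_\varepsilon$. Otherwise the block \emph{fails} at once.
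\end{itemize}
Unless the block fails earlier, Builder stops as soon as $|Q_0|+|Q_1|=\lceil\sqrt n\,\rceil$, or $|R_\varepsilon|+|Q_\varepsilon|=(n-1)/2$ for some $\varepsilon$. He then inspects the last vertex of each nonempty $Q_\varepsilon$. The block \emph{succeeds} if each of these vertices is regular of the corresponding class $\varepsilon$, and fails otherwise.

\paragraph*{A successful block.}
Builder appends each nonempty $Q_\varepsilon$ to $R_\varepsilon$. If $R_\varepsilon$ is nonempty, he draws the joining edge, which is red by Observation~\ref{obs:window}(3). The block contains at most four inspections, so it takes at most $|Q_0|+2|Q_1|+\Oh(1)$ rounds.

\paragraph*{A failed block.}
Builder inspects all vertices used in the block, so that the block takes $\Oh(\sqrt n)$ rounds in total. We claim that he finds a link with both ends in $W$ and with inner vertices from this block.

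Suppose not. By Observation~\ref{obs:window}(1) and (2), all vertices of the block are regular, and all vertices of $Q_\varepsilon$ have class $\varepsilon$. So the failure was caused by a vertex $w$ of some class $\varepsilon$ that is blue to the last vertex of a nonempty $Q_\varepsilon$. This contradicts Observation~\ref{obs:window}(3) and proves the claim.

Builder keeps the link, abandons the other vertices of the block, and shrinks the window. Suppose that the first link is at $i$. The new window is $\{c_1,\dots,c_{40}\}$ if $i\ge1000$, and $\{c_{1961},\dots,c_{2000}\}$ otherwise. After the second link, the new window consists of the first eight or the last eight vertices of the current one. It is chosen so that it contains neither end of the second link.

\medskip
Stage I ends when one of $R_0,R_1$ has $(n-1)/2$ vertices, or when three blocks have failed. Every successful block, except possibly the last, adds $\lceil\sqrt n\,\rceil$ vertices to the two paths. So there are $\Oh(\sqrt n)$ blocks, and the stage lasts at most
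\begin{equation}\label{eq:stage}
|R_0|+2|R_1|+\Oh(\sqrt n)
\end{equation}
rounds. At its end, $|R_0|,|R_1|\le(n-1)/2$.

\subsubsection*{Stage II}

\paragraph*{Case 1: $|R_\varepsilon|=(n-1)/2$ for some $\varepsilon$.}
Choose $c_i,c_{i+2}\in W$ with $i\equiv\varepsilon\pmod2$. Both ends of $R_\varepsilon$ are red to both of these vertices. The path
\[
c_{i+2},\,c_{i+4},\,\dots,\,c_{i+N}=c_i
\]
has $(n+1)/2$ vertices, and its edges are forced red. It completes $R_\varepsilon$ to a red $C_n$ within $(n-1)/2$ rounds. By \eqref{eq:stage}, the two stages last at most $3n/2+n/2+\Oh(\sqrt n)$ rounds.

\paragraph*{Case 2: three blocks have failed.}
If necessary, renumber $C$ by the reflection $i\mapsto2001-i$, so that the second window is $\{c_1,\dots,c_{40}\}$. Then the first link is at some $j$ with $1000\le j\le1999$. The other two links have no common end, so they are at positions $f,g$ with $1\le f$ and $f+2\le g\le40$.

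Let $R$ be the longer of $R_0,R_1$, or a free vertex if both are empty. The three links and $R$ have no outer vertex in common, and $|R|+2j\le n$. By Lemma~\ref{lem:links} with $k=j$, Builder wins within $n-|R|+\Oh(1)$ further rounds. Since $|R|\ge|R_1|$, it follows from \eqref{eq:stage} that the two stages last at most
\[
|R_0|+|R_1|+n+\Oh(\sqrt n)\le2n+\Oh(\sqrt n)
\]
rounds.

\medskip
This proves Lemma~\ref{lem:odd}, and with it Theorem~\ref{thm:odd}.\qed

\section{Future work}

We have shown that Builder can force an even cycle in $4n+o(n)$ rounds, which is asymptotically the time taken by the classical strategy for paths. We have no reason to think that the constant $4$ is optimal. Stage I of Section~\ref{sec:even} spends up to two rounds on each vertex, and Lemma~\ref{lem:finish} does not depend on how the two paths were obtained. For example, its case $m=1$ gives
\[
\rr(C_n,C_n)\le\rr(P_{3n/2+2},P_{3n/2+2})+n+\Oh(\log n)
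\]
for even $n$. So a sufficiently fast strategy for paths would improve Theorem~\ref{thm:even}. It would be interesting to know whether closing the cycle has a linear cost at all.

\begin{question}
Is $\rr(C_n,C_n)=\rr(P_n,P_n)+o(n)$ for even $n$?
\end{question}

For odd $n$, the strategy of Lemma~\ref{lem:odd} ignores everything built earlier, except for one monochromatic $C_{n+1}$. We expect that reusing the other edges would reduce the constant $6$. The ordinary Ramsey numbers of odd and even cycles differ by a linear term, but the bounds above do not show whether the same is true in the online game.

\begin{question}
Is there a constant $c>0$ such that $\rr(C_{2n+1},C_{2n+1})\ge\rr(C_{2n},C_{2n})+cn$ for all large $n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AB}
G.~Adamski and M.~Bednarska-Bzd\k{e}ga.
Online size Ramsey numbers: Odd cycles vs connected graphs.
arXiv:2111.14147.

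\bibitem{ABB}
G.~Adamski, M.~Bednarska-Bzd\k{e}ga and V.~Bla\v{z}ej.
Online Ramsey numbers: Long versus short cycles.
arXiv:2303.15194.

\bibitem{Beck}
J.~Beck.
Achievement games and the probabilistic method.
In \emph{Combinatorics, Paul Erd\H os is Eighty}, Vol.~1, 1993, 51--78.

\bibitem{BC}
S.~Beilis and I.~R.~Curbelo.
On the asymptotic behavior of online Ramsey numbers for stars, paths and cycles.
arXiv:2604.15643.

\bibitem{BDV}
V.~Bla\v{z}ej, P.~Dvo\v{r}\'ak and T.~Valla.
On induced online Ramsey number of paths, cycles, and trees.
arXiv:1901.03671.

\bibitem{BE}
J.~A.~Bondy and P.~Erd\H os.
Ramsey numbers for cycles in graphs.
\emph{J. Combin. Theory Ser. B} 14 (1973), 46--54.

\bibitem{Conlon}
D.~Conlon.
On-line Ramsey numbers.
\emph{SIAM J. Discrete Math.} 23 (2009), 1954--1963.

\bibitem{CDLL}
J.~Cyman, T.~Dzido, J.~Lapinskas and A.~Lo.
On-line Ramsey numbers of paths and cycles.
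arXiv:1404.3894.

\bibitem{EFRS}
P.~Erd\H os, R.~J.~Faudree, C.~C.~Rousseau and R.~H.~Schelp.
The size Ramsey number.
\emph{Period. Math. Hungar.} 9 (1978), 145--161.

\bibitem{FS}
R.~J.~Faudree and R.~H.~Schelp.
All Ramsey numbers for cycles in graphs.
\emph{Discrete Math.} 8 (1974), 313--329.

\bibitem{GKP}
J.~Grytczuk, H.~A.~Kierstead and P.~Pra{\l}at.
On-line Ramsey numbers for paths and stars.
\emph{Discrete Math. Theor. Comput. Sci.} 10(3) (2008), 63--74.

\bibitem{HKL}
P.~E.~Haxell, Y.~Kohayakawa and T.~{\L}uczak.
The induced size-Ramsey number of cycles.
\emph{Combin. Probab. Comput.} 4 (1995), 217--239.

\bibitem{KR}
A.~Kurek and A.~Ruci\'nski.
Two variants of the size Ramsey number.
\emph{Discuss. Math. Graph Theory} 25 (2005), 141--149.

\bibitem{Rosta}
V.~Rosta.
On a Ramsey-type problem of J.~A.~Bondy and P.~Erd\H os, I and II.
\emph{J. Combin. Theory Ser. B} 15 (1973), 94--120.

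\end{thebibliography}

\end{document}
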